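\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{Proof}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Optimal Stability and Identifiability of Diffusion Coefficients\\ from One Solution of an Elliptic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the recovery of a scalar coefficient $0<\lambda\le a\le\Lambda$ from the solution $u_a\in H^1_0(D)$ of $-\Div(a\nabla u_a)=f$, where $D\subset\R^d$ is a Lipschitz domain and $f$ is bounded and strictly positive. For coefficients bounded in $H^s(D)$, $s\ge1$, we prove that
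$$
\|a-b\|_{L_2(D)}\le C\|u_a-u_b\|_{H^1_0(D)}^{s/(s+1)},
$$
and that the exponent is optimal. For $s=1$, this replaces the exponent $1/6$ of Bonito, Cohen, DeVore, Petrova and Welper by $1/2$. Below $H^1$ the answer depends on the dimension. If $d=2$, every measurable coefficient is determined by $u_a$, and H\"older stability holds for every $s>0$. If $d\ge3$, measurable coefficients are not identifiable for any bounded $f$, and for each $s<1$ there are counterexamples in $H^s$. In these dimensions we also find the exact integrability of $\nabla u_a$ which restores identifiability, and the optimal exponent which goes with it.
\end{abstract}

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain. Given $0<\lambda<\Lambda$ and $s,M>0$, we set
$$
\cA:=\{a\in L_\infty(D):\lambda\le a\le\Lambda\},\qquad
\cA_s:=\{a\in\cA:\|a\|_{H^s(D)}\le M\}.
$$
For $a\in\cA$, we write $u_a\in H_0^1(D)$ for the weak solution of
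\begin{equation}\label{pde}
-\Div(a\nabla u_a)=f\quad\hbox{on } D,\qquad u_a=0\quad\hbox{on }\partial D,
\end{equation}
and we use the norm $\|v\|_{H^1_0(D)}=\|\nabla v\|_{L_2(D)}$. Except in \S\ref{s:ci}, the right side satisfies
\begin{equation}\label{f}
f\in L_\infty(D),\qquad f\ge c_f>0 .
\end{equation}
We ask on which classes the map $a\mapsto u_a$ is injective (identifiability), and for which $\alpha$ one has the stability estimate
\begin{equation}\label{stab}
\|a-b\|_{L_2(D)}\le C\|u_a-u_b\|_{H^1_0(D)}^\alpha,\qquad a,b\in\cA_s .
\end{equation}

For smooth data, \eqref{pde} is a transport equation for $a$ along the gradient lines of $u_a$, and stability is well understood, see \cite{Ri,NGW}, and \cite{Al} for the planar problem without sources. The low regularity problem was taken up by Bonito, Cohen, DeVore, Petrova and Welper \cite{BCDPW}. By a weighted energy estimate, of a type which also appears in \cite{IK}, they proved \eqref{stab} for $s=1$ with $\alpha=1/6$. They reached $\alpha=1/2$ when the weight $a|\nabla u_a|^2+fu_a$ is bounded away from zero. This is true for smooth data, but false already for $a=f=1$ on a cube. For $s<1$, they assumed bounds for $\nabla u_a$ and $\nabla u_b$ in $L_p(D)$. In the notation
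\begin{equation}\label{kappa}
\theta:=1-2/p,\qquad \kappa:=s\theta+s-1,
\end{equation}
their exponent is $\kappa/(6s\theta)$, provided $\kappa>0$. They asked whether identifiability holds on all of $\cA$, what the best exponent is, and whether it equals $1$ for large $s$.

The weighted estimate has since been used in the analysis of numerical methods, see e.g.\ \cite{JZ}. Bachmayr and Nguyen \cite{BN} proved identifiability for H\"older continuous coefficients of bounded variation, allowing $f$ to change sign, and recorded the case of $\cA$ as open for $d\ge2$. We know of no earlier improvement of the exponent $1/6$ under the hypotheses of \cite{BCDPW}.

Our first result, see Theorems \ref{t:large} and \ref{t:lower}, is that on every Lipschitz domain \eqref{stab} holds with
\begin{equation}\label{best}
\alpha=\frac{s}{s+1},\qquad s\ge1,
\end{equation}
and that no larger exponent is possible, even for $f=1$. In particular, no finite smoothness gives Lipschitz stability.

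Our second result concerns the full class $\cA$. When $d=2$, the map $a\mapsto u_a$ is injective on $\cA$, and \eqref{stab} holds with a positive exponent for every $s>0$, see Theorem \ref{t:2d}. When $d\ge3$, the map is not injective on $\cA$, whatever the domain, the bounds $\lambda<\Lambda$ and the bounded right side, see Theorem \ref{t:ci}.

Our third result describes the range $0<s<1$ for $d\ge3$, under a bound for $\nabla u_a$ in $L_p(D)$ with $2\le p<\infty$. By Theorems \ref{t:small} and \ref{t:sharp}, identifiability holds for all data if and only if $\kappa\ge0$, and the best exponent valid for all data is then
\begin{equation}\label{best2}
\alpha=\frac{\kappa}{2s\theta}=\frac12-\frac{1-s}{2s\theta}.
\end{equation}
This is three times the exponent of \cite{BCDPW}. The case $p=2$ imposes no condition on $u_a$ and has $\kappa=s-1$. Thus, for $d\ge3$, the value $s=1$ is the least smoothness which by itself guarantees identifiability.

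Several of our tools come from other problems. Stream functions were used to study planar transport equations in \cite{ABC,BG}, and the reduction of doubling estimates to the three circles theorem follows \cite{AE}. Theorem \ref{t:ci} uses convex integration in Tartar's framework, as in \cite{DS}; see \cite{AFS} for isotropic elliptic equations and \cite{CGSW} for steady transport. The self-similar construction behind Theorem \ref{t:sharp} is in the spirit of the examples of Aizenman \cite{Ai} and Depauw \cite{De}, with the added constraint that the vector field be a multiple of a gradient by a factor bounded above and below. A similar dependence on the dimension occurs in the Calder\'on problem, where the data are boundary measurements: bounded conductivities are determined in the plane \cite{AP}, while the preprint \cite{OA} gives a counterexample for $d=3$.

In \S\ref{s:basic} we prove the inequality from which the stability estimates of \S\ref{s:sob} follow. The case $d=2$ is treated in \S\ref{s:2d}, and the counterexamples for $d\ge3$ in \S\ref{s:ci} and \S\ref{s:ss}. These three sections are independent of each other.

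The following questions are not settled here.
\begin{itemize}
\item[(i)] For $d=2$ and $s<1$, we show that the best exponent lies between a fixed multiple of $s$ and $s/(s+1)$, but we do not find its value.
\item[(ii)] In Theorem \ref{t:sharp}, both $f$ and $\Lambda/\lambda$ are produced by the construction. We do not determine the critical smoothness for a prescribed $f$ and a prescribed ratio $\Lambda/\lambda$.
\item[(iii)] Theorem \ref{t:ci} does not cover those $f\in H^{-1}(D)$ which on no ball belong to a space $L_q$ with $q>d$.
\end{itemize}

\section{A basic estimate}\label{s:basic}

Norms without a specified domain are taken over $D$, and the positive constants $c,C$ may change from line to line. For $a,b\in\cA$, let $\delta:=a-b$ and $E:=u_a-u_b$. Then
\begin{equation}\label{diff}
\Div(\delta\nabla u_a)=-\Div(b\nabla E),
\end{equation}
and testing with $E$ gives
\begin{equation}\label{forward}
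\lambda\|E\|_{H^1_0}\le\|\Div(\delta\nabla u_a)\|_{H^{-1}} .
\end{equation}
We take from \cite[\S3.2]{BCDPW} the bound
\begin{equation}\label{green}
u_a(x)\ge c_0\dist(x,\partial D)^2,\qquad x\in D,\quad a\in\cA,
\end{equation}
where $c_0>0$ depends only on $D,\lambda,\Lambda,c_f$. We write $D_\rho:=\{x\in D:\dist(x,\partial D)\ge\rho\}$.

\begin{lemma}\label{l:layer}
There are $\rho_0,C>0$, depending only on $D$, such that
$$
\|g\|_{L_2}^2\le C\|g\|_{L_2(D_\rho)}^2+C\rho^2\|\nabla g\|_{L_2}^2,\qquad g\in H^1(D),\quad 0<\rho\le\rho_0 .
$$
\end{lemma}

\begin{Proof}
Since $D$ is Lipschitz, $\partial D$ is covered by finitely many open sets $O$, each with a unit vector $e$ such that $x+te\in D_{ct}$ for $x\in O\cap D$ and $0<t\le t_0$. For small $\rho$, these sets cover $D\setminus D_\rho$. We square the identity
$$
g(x)=g(x+\rho e/c)-\int_0^{\rho/c}e\cdot\nabla g(x+te)\,dt,
$$
apply the Cauchy--Schwarz inequality, integrate over $O\cap D$, and sum over the sets $O$.
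\end{Proof}

The test function in \cite{BCDPW} has the form $gu_a$. We truncate its second factor at a small level, so that the resulting weight degenerates only in a thin layer, where Lemma \ref{l:layer} applies.

\begin{theorem}\label{t:basic}
Let $a\in\cA$, $g\in H^1(D)\cap L_\infty(D)$ and $R\in L_2(D)^d$ satisfy $\Div(ga\nabla u_a)=\Div R$. Then
\begin{equation}\label{basic}
\|g\|_{L_2}^2\le C\|g\|_{H^1}\|R\|_{L_2},
\end{equation}
where $C$ depends only on $D,\lambda,\Lambda,c_f$.
\end{theorem}

\begin{Proof}
Let $u=u_a$, $0<\rho\le\rho_0$, $\tau:=c_0\rho^2$ and $\eta:=\min\{u/\tau,1\}$. Both $g\eta$ and $g^2\eta$ belong to $H^1_0(D)$, and $2g\nabla(g\eta)=\nabla(g^2\eta)+g^2\nabla\eta$. Testing the hypothesis with $g\eta$, and \eqref{pde} with $g^2\eta$, we obtain
$$
\frac12\int_D fg^2\eta+\frac1{2\tau}\int_{\{u<\tau\}}ag^2|\nabla u|^2
=\int_D\eta R\cdot\nabla g+\frac1\tau\int_{\{u<\tau\}}gR\cdot\nabla u .
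$$
By Young's inequality, the last term is at most the second term on the left plus $\|R\|_{L_2}^2/(2\lambda\tau)$. By \eqref{green}, $\eta=1$ on $D_\rho$. Lemma \ref{l:layer} therefore yields
$$
\|g\|_{L_2}^2\le C\big(\|R\|_{L_2}\|g\|_{H^1}+\rho^{-2}\|R\|_{L_2}^2+\rho^2\|g\|_{H^1}^2\big).
$$
If $R=0$, we let $\rho\to0$. If $0<\|R\|_{L_2}\le\rho_0^2\|g\|_{H^1}$, we take $\rho^2=\|R\|_{L_2}/\|g\|_{H^1}$. In the remaining case, \eqref{basic} follows from $\|g\|_{L_2}\le\|g\|_{H^1}\le\rho_0^{-2}\|R\|_{L_2}$.
\end{Proof}

\section{Stability for Sobolev coefficients}\label{s:sob}

\subsection{Upper bounds}

We use two standard facts about Sobolev spaces on a Lipschitz domain. First, composition with a smooth function preserves bounded subsets of $H^s\cap L_\infty$, see \cite[Chapter 5]{RS}. Hence
\begin{equation}\label{moser}
\|\delta/a\|_{H^s}\le C,\qquad a,b\in\cA_s .
\end{equation}
Second, if $g\in H^s\cap L_\infty$, $0<s\le1$ and $0<t\le1$, there is $g_t\in H^1$ with
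\begin{equation}\label{K}
\|g-g_t\|_{L_2}+t\|g_t\|_{H^1}\le Ct^s\|g\|_{H^s},\qquad\|g_t\|_{L_\infty}\le\|g\|_{L_\infty}.
\end{equation}
When $s<1$, the left side of the first inequality can be taken to be $o(t^s)$ as $t\to0$. This follows from $H^s=(L_2,H^1)_{s,2}$ and truncation.

\begin{theorem}\label{t:large}
Let $D$ be a Lipschitz domain, let $f$ satisfy \eqref{f}, and let $s\ge1$. Then
$$
\|a-b\|_{L_2}\le C\|u_a-u_b\|_{H^1_0}^{s/(s+1)},\qquad a,b\in\cA_s,
$$
where $C$ depends only on $D,\lambda,\Lambda,c_f,s,M$.
\end{theorem}

\begin{Proof}
By \eqref{diff}, Theorem \ref{t:basic} applies to $g=\delta/a$ and $R=-b\nabla E$. By interpolation and \eqref{moser}, $\|g\|_{H^1}\le C\|g\|_{L_2}^{1-1/s}$. Hence $\|g\|_{L_2}^{1+1/s}\le C\|E\|_{H^1_0}$, and $|\delta|\le\Lambda|g|$.
\end{Proof}

\begin{theorem}\label{t:small}
Let $D$ and $f$ be as above, let $0<s<1$ and $2<p\le\infty$, and define $\theta,\kappa$ by \eqref{kappa}. Let $a,b\in\cA_s$ with $\|\nabla u_a\|_{L_p}\le M$. If $\kappa>0$, then
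$$
\|a-b\|_{L_2}\le C\|u_a-u_b\|_{H^1_0}^{\kappa/(2s\theta)},
$$
where $C$ depends only on $D,\lambda,\Lambda,c_f,s,p,M$. If $\kappa\ge0$, then $u_a=u_b$ implies $a=b$.
\end{theorem}

\begin{Proof}
Let $g=\delta/a$ and $\e=\|E\|_{H^1_0}$. Since $\delta$ is bounded, we may assume $\e\le1$. Theorem \ref{t:basic} applies to $g_t$ and $R=-b\nabla E-(g-g_t)a\nabla u_a$. By H\"older's inequality and \eqref{K},
$$
\|R\|_{L_2}\le C\e+C\|g-g_t\|_{L_{2/\theta}}\le C\e+C\|g-g_t\|_{L_2}^\theta\le C(\e+t^{s\theta}).
$$
Thus $\|g\|_{L_2}^2\le Ct^{2s}+C\|g_t\|_{H^1}(\e+t^{s\theta})$. If $\e>0$, the choice $t^{s\theta}=\e$ bounds the right side by $Ct^\kappa$. If $\e=0$, the right side is $o(t^\kappa)$ as $t\to0$.
\end{Proof}

\subsection{A lower bound}

Oscillations of the coefficient across the gradient lines have little effect on the solution. This limits the exponent.

\begin{theorem}\label{t:lower}
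Let $s>0$ and $M>\lambda\|1\|_{H^s}$, and suppose that $f$ satisfies \eqref{f} and is $C^\infty$ on some ball. Then \eqref{stab} fails for every $\alpha>s/(s+1)$.
\end{theorem}

\begin{Proof}
Take a constant $a\in(\lambda,\Lambda)$ with $\|a\|_{H^s}<M$. Then $u_a$ is smooth and nonconstant on the ball. By the flow box theorem, on a smaller ball $B$ there is a smooth $\varphi$ with $\nabla\varphi\ne0$ and $\nabla\varphi\cdot\nabla u_a=0$. Fix $0\ne\chi\in C_c^\infty(B)$ and set $\delta_h:=ch^s\chi\cos(\varphi/h)$. If $c$ is small, then $b_h:=a-\delta_h\in\cA_s$ for $0<h\le1$. Moreover $\|\delta_h\|_{L_2}\ge c'h^s$ for small $h$. With $X:=\Div(\chi\nabla u_a)\nabla\varphi/|\nabla\varphi|^2$, we have
$$
\Div(\delta_h\nabla u_a)=ch^s\Div(\chi\nabla u_a)\cos(\varphi/h)
=ch^{s+1}\big(\Div(X\sin(\varphi/h))-\sin(\varphi/h)\Div X\big).
$$
By \eqref{forward}, $\|u_a-u_{b_h}\|_{H^1_0}\le Ch^{s+1}$, and we let $h\to0$.
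\end{Proof}

\section{The bivariate case}\label{s:2d}

In this section $d=2$, $a\in\cA$ and $u=u_a$. Constants and exponents depend only on $D,\lambda,\Lambda,c_f$ and $\|f\|_{L_\infty}$, unless we say otherwise. By Meyers' theorem \cite{Me}, see also \cite[\S4.2]{BCDPW}, there is $p\in(2,4]$ such that $\|\nabla u_a\|_{L_p}\le C$ for all $a\in\cA$. Functions in $W^{1,p}(D)$ are H\"older continuous on $\overline D$ with exponent $\gamma:=1-2/p$. We write $\nabla^\perp=(-\partial_2,\partial_1)$.

\subsection{The set where the gradient is small}

For concentric discs with $B_{2r}\subset D$, let $N(r):=\|\nabla u\|_{L_2(B_r)}$. After decreasing $p$ if necessary, we have
\begin{equation}\label{local}
r^2\le CN(r),\qquad N(r)\le C\osc_{B_{2r}}u,\qquad r^\gamma\|\nabla u\|_{L_p(B_r)}\le CN(2r).
\end{equation}
The first inequality follows by testing \eqref{pde} with a cutoff function. The other two are the Caccioppoli inequality and the interior Meyers inequality, in which the first one has been used to absorb the terms coming from $f$.

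\begin{lemma}\label{l:doubling}
There are $R_0,C>0$ such that $N(2r)\le CN(r)$ whenever $R\le R_0$, $B_{2R}\subset D$ and $r\le R^2$.
\end{lemma}

\begin{Proof}
Let the center be $0$ and let $X:=(\int_0^{x_1}f(t,x_2)\,dt,0)$. The field $a\nabla u+X$ is divergence free on $B_{2R}$, so it equals $-\nabla^\perp v$ with $v(0)=0$. Put $F:=u-u(0)+iv$ and $m(r):=\sup_{B_r}|F|$. By \eqref{local} and Morrey's inequality,
\begin{equation}\label{mN}
cr^2\le N(r/2)\le Cm(r),\qquad m(r)\le CN(2r)\le C,\qquad r\le R .
\end{equation}
It is therefore enough to prove $m(8r)\le Cm(r)$ for $r\le R^2$.

We have $2\bar\partial F=(1-a)(\partial_1u+i\partial_2u)-X_1$ and $2\partial F=(1+a)(\partial_1u-i\partial_2u)+X_1$. Hence $\bar\partial F=\mu\,\partial F+g$ on $B_{2R}$, with $|\mu|\le k(\lambda,\Lambda)<1$ and $|g(x)|\le C|x|$. We extend $\mu$ by zero and use three facts from \cite[Chapters 3 and 5]{AIM}. There is a homeomorphism $\chi$ of the plane with $\bar\partial\chi=\mu\,\partial\chi$ and $\chi(0)=0$, whose inverse is quasisymmetric with a modulus depending only on $k$. Every $H^1_{\rm loc}$ solution of this equation on an open set is a holomorphic function of $\chi$. Finally, for some $p_1=p_1(k)>2$ and each compactly supported $h\in L_{p_1}$, the equation $\bar\partial P=\mu\,\partial P+h$ has a solution with $\|\nabla P\|_{L_{p_1}(\R^2)}\le C\|h\|_{L_{p_1}(\R^2)}$.

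For $j\in\mathbb Z$, let $O_j:=\{|\chi|<2^j\}$ and $r_j:=\sup_{O_j}|x|$. By quasisymmetry, there are $C_1\ge2$ and $j_0$ such that
$$
r_{j+1}\le C_1r_j,\qquad B_{r_j/C_1}\subset O_j,\qquad B_{8r_{j+1}}\subset O_{j+j_0}.
$$
For $r_j\le R$, let $M_j:=\sup_{O_j}|F|$. Suppose $r_{j+1}\le R$, and take $P$ as above for $h=g\mathbf 1_{O_{j+1}}$, with $P(0)=0$. Morrey's inequality gives $|P|\le C_2r_j^2$ on $O_{j+1}$. There $F-P$ is a holomorphic function of $\chi$, so the three circles theorem gives
$$
(M_j-C_2r_j^2)_+^2\le(M_{j-1}+C_2r_j^2)(M_{j+1}+C_2r_j^2).
$$
Put $q_j:=M_j/M_{j-1}\ge1$ and $e_j:=C_2r_j^2/M_{j-1}$. By \eqref{mN}, $e_j\le C_3$. If $q_j\ge1+C_3$, then $1-e_j/q_j\ge(1+e_j)^{-1}$, and we obtain
\begin{equation}\label{rec}
q_{j+1}\ge q_j(1+e_j)^{-4},\qquad e_{j+1}\le C_1^2e_j/q_j .
\end{equation}

Let $q_*:=\max\{1+C_3,C_1^5\}$, and suppose that $q_j\ge q_*\exp(8C_3)$ for some $j$ with $r_j\le R^{7/4}$. Let $l$ be the last index with $r_l\le R$. By induction, \eqref{rec} gives $e_i\le2^{j-i}C_3$ and $q_i\ge q_*$ for $j\le i\le l$. Therefore
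$$
M_l\ge q_*^{l-j}M_j\ge c(r_l/r_j)^5r_j^2\ge cR^5r_j^{-3}\ge cR^{-1/4},
$$
which contradicts \eqref{mN} if $R_0$ is small. Thus $q_j\le C$ whenever $r_j\le R^{7/4}$. Given $r\le R^2$, choose $j$ with $r_j\le r<r_{j+1}$. For small $R_0$ we have $r_{j+j_0}\le R^{7/4}$, and so $m(8r)\le M_{j+j_0}\le CM_j\le Cm(r)$.
\end{Proof}

\begin{lemma}\label{l:nondeg}
There are $\vartheta,C>0$ such that every measurable $\omega:D\to[0,1]$ satisfies
$$
\int_D\omega\le C\Big(\int_D\omega|\nabla u|^2\Big)^\vartheta .
$$
\end{lemma}

\begin{Proof}
Let $R$ be small and let $S$ be a square of side $R^2$ which meets $D_{3R}$. By \eqref{local} and Lemma \ref{l:doubling}, the weight $w=|\nabla u|^2$ is doubling and satisfies a reverse H\"older inequality with exponent $p/2$ on all subsquares of $S$, with uniform constants. It is therefore an $A_\infty$ weight on $S$, see \cite{CF}. That is, for some $\vartheta_0>0$,
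$$
|Z|/|S|\le C\Big(\int_Zw\Big/\int_Sw\Big)^{\vartheta_0},\qquad Z\subset S .
$$
Since $\int_Sw\ge cR^4|S|$, the set $Z=S\cap\{w\le R^5\}$ has measure at most $CR^{\vartheta_0}|S|$. Summing over a grid and using $|D\setminus D_{3R}|\le CR$, we get
$$
\int_D\omega\le C(R+R^{\vartheta_0})+R^{-5}\int_D\omega w .
$$
It remains to optimize in $R$.
\end{Proof}

\subsection{Approximate first integrals}

If $u_a=u_b$, then $\delta\nabla u$ is divergence free, and its stream function is constant along the gradient lines of $u$. We show that such a function is constant, in a quantitative form. The idea is that the flux carried by its level sets must be created by $f$ near the places where $u$ is largest on them, and Lemma \ref{l:nondeg} leaves too little area there.

\begin{proposition}\label{p:first}
There is $\beta\in(0,1]$ with the following property. Suppose that $\varphi\in W^{1,p}(D)$, $\|\nabla\varphi\|_{L_p}\le K$, and
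$$
\nabla^\perp\varphi=m\nabla u+e,\qquad|m|\le\Lambda,\quad\|e\|_{L_2}\le\e .
$$
Then $\osc_D\varphi\le C\e^\beta$, where $C$ also depends on $K$.
\end{proposition}

\begin{Proof}
We may assume that $\e$ is positive and small. Put $\tau:=\e^{\gamma/(\gamma+2)}$ and $\eta:=\tau^{\gamma/4}$, so that $\e\le\tau\le\eta$, and extend $u$ by zero. The hypothesis gives
\begin{equation}\label{orth}
\int_D|\nabla\varphi\cdot\nabla u|\le C\e,\qquad
|\det(\nabla\varphi,\nabla u)|\le\Lambda|\nabla u|^2+|e||\nabla u| .
\end{equation}

{\bf Step 1.} We claim that, for $h>0$ and each component $O$ of $\{u>h\}$,
\begin{equation}\label{range}
|\varphi(O)\setminus\varphi(\{u=h\})|\le C\tau .
\end{equation}
Take complements in the Riemann sphere. Let $K_1,\dots,K_l$ be those components of $O^c$ which meet $D^c$. Their number is at most the finite number of components of $D^c$. Each $K_i$ is connected and has connected complement, so $\partial K_i$ is connected, by unicoherence of the sphere. The open set $V:=(\bigcup K_i)^c$ satisfies $O\subset V\subset D$ and $\partial V=\bigcup\partial K_i\subset\partial O\subset\{u=h\}$. In particular, $\varphi(\partial V)$ is a union of at most $l$ closed intervals.

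Let $v:=\dist(\varphi,\varphi(\partial V))$ on $V$ and $v:=0$ elsewhere. Then $v\in H^1_0(D)$, and $\nabla v\in\{0,\pm\nabla\varphi\}$ a.e. By \eqref{pde} and \eqref{orth}, $c_f\int v\le C\e$. Since $v$ is $\gamma$-H\"older on $\R^2$ with a bounded constant, this gives $\|v\|_{L_\infty}^{1+2/\gamma}\le C\e$, that is, $v\le C\tau$. So $\varphi(O)$ lies within $C\tau$ of the $l$ intervals, and \eqref{range} follows.

{\bf Step 2.} Take a grid of closed squares $S$ of side $c\eta^{1/\gamma}$, so that $\osc_Su\le\eta$. We keep those with $h_S:=\min_Su>\eta$. They lie in $D$ and cover $\{u>2\eta\}$. Let $T$ be the union of the corresponding intervals $\varphi(S)$. Removing their endpoints splits $T$ into open intervals $I_1,\dots,I_P$, with $P\le C\eta^{-2/\gamma}=C\tau^{-1/2}$. Let $h_i$ be the largest $h_S$ for which $I_i\subset\varphi(S)$. Then
\begin{equation}\label{top}
\varphi(x)\in I_i\quad\Longrightarrow\quad u(x)\le h_i+\eta .
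\end{equation}
With $\zeta_i(t):=\min\{1,\dist(t,\R\setminus I_i)/\tau\}$, define
$$
v:=\frac1\eta\sum_i\zeta_i(\varphi)(u-h_i+\eta)_+,\qquad
\omega:=\sum_i\zeta_i(\varphi)\mathbf 1_{\{u>h_i-\eta\}} .
$$
Then $v\in H_0^1(D)$, since $h_i>\eta$. By \eqref{top}, $0\le v\le2\omega\le2$, and $\nabla v=\eta^{-1}\omega\nabla u+\xi\nabla\varphi$ with $|\xi|\le2/\tau$. Testing \eqref{pde} with $v$ gives
$$
\frac1\eta\int_D\omega|\nabla u|^2\le C\int_D\omega+C\e/\tau .
$$
The right side is bounded, so Lemma \ref{l:nondeg} shows that $\int_D\omega\le C\eta^\vartheta$. Inserting this in the same inequality, we find
\begin{equation}\label{flux}
\frac1\eta\int_D\omega|\nabla u|^2\le C(\eta^\vartheta+\e/\tau).
\end{equation}

{\bf Step 3.} If $h_i-\eta<h<h_i$, the square which defines $h_i$ lies in one component of $\{u>h\}$. By \eqref{range}, the integral of $\zeta_i$ over $\varphi(\{u=h\})$ is then at least $|I_i|-C\tau$. The area formula holds for the map $(\varphi,u)\in W^{1,p}(D)^2$ because $p>2$, see \cite{MM}. It gives
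$$
\int_D\omega\,|\det(\nabla\varphi,\nabla u)|\ge\eta\sum_i(|I_i|-C\tau)\ge\eta(|T|-C\tau^{1/2}).
$$
Together with \eqref{orth} and \eqref{flux}, this shows that $|T|\le C(\tau^{1/2}+\eta^\vartheta+\e/\tau)$.

By \eqref{green}, $T$ contains $\varphi(D_\rho)$ for $\rho=C\eta^{1/2}$. Since a Lipschitz domain is a John domain, $D_\rho$ has a connected subset which comes within $C\rho$ of every point of $D$. Hence $\osc_D\varphi\le|T|+C\rho^\gamma$, and each term is bounded by a positive power of $\e$.
\end{Proof}

\subsection{Identifiability and stability}

When $D$ has holes, stream functions may be multivalued. The next lemma takes care of their periods.

\begin{lemma}\label{l:stream}
There is $\beta_1>0$ such that, if $a,b\in\cA$ and $\|E\|_{H^1_0}\le\e$ with $0<\e\le1$, then
$$
\delta\nabla u=\nabla^\perp\psi+e,\qquad\psi\in W^{1,p}(D),\quad\|\psi\|_{L_\infty}+\|e\|_{L_2}\le C\e^{\beta_1}.
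$$
\end{lemma}

\begin{Proof}
The field $W:=a\nabla u_a-b\nabla u_b$ satisfies
\begin{equation}\label{W}
\Div W=0,\qquad\|W\|_{L_p}\le C,\qquad\|W-\delta\nabla u\|_{L_2}\le C\e .
\end{equation}
Locally $W=\nabla^\perp\psi$, and $\psi$ can be continued along paths. Choose interior points $z_1,\dots,z_n$ of the holes of $D$, one in each. There is a vector of periods $\varpi\in\R^n$ such that the increment of $\psi$ along a closed path in $D$ is $\sum_j\varpi_j\nu_j$, where $\nu_j$ is the winding number about $z_j$. If $\varpi=0$, then $\psi$ is single valued, and Proposition \ref{p:first} finishes the proof.

Suppose $\varpi\ne0$. For $J\subset\{1,\dots,n\}$ let $l_J(\varpi):=\sum_{j\in J}\varpi_j$, and let $\Delta$ be the least nonzero value of $|l_J(\varpi)|$. We claim that $\Delta\le C\e^\beta$. Fix $x_0\in D$ and the branch with $\psi(x_0)=0$. Let $\varphi(x)$ be the infimum, over polygonal paths in $D$ from $x_0$ to $x$, of the maximum of $|\psi|$ along the path. For each segment $[x,y]\subset D$, we have $|\varphi(x)-\varphi(y)|\le\osc_{[x,y]}\psi$. Therefore $\varphi\in W^{1,p}(D)$, and a.e.\ all its directional derivatives are dominated by those of $\psi$. This means that $\nabla^\perp\varphi=\xi W$ with $|\xi|\le1$. Proposition \ref{p:first} gives $\sup\varphi\le C\e^\beta$.

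Assume that $\sup\varphi<\Delta/2$. Then every $x$ is reached by a polygonal path on which $|\psi|<\Delta/2$. Two such paths form a closed polygon, based at $x$, along which a branch of $\psi$ stays in $(-\Delta/2,\Delta/2)$. The increment along any simple subloop is of the form $\pm l_J(\varpi)$ and has modulus less than $\Delta$, so it vanishes. Erasing such loops and retraced edges one at a time, we see that both paths give the same value at $x$. These values define a single valued branch of $\psi$, contrary to $\varpi\ne0$. This proves the claim.

Let $Z(\varpi)\subset\R^n$ be the intersection of the kernels of those $l_J$ which vanish at $\varpi$. Choose $J$ with $|l_J(\varpi)|=\Delta$, and let $\varpi'$ be the orthogonal projection of $\varpi$ on $Z(\varpi)\cap\ker l_J$. Only finitely many subspaces can occur, so $|\varpi-\varpi'|\le C\Delta$. The field
$$
W':=W-\frac1{2\pi}\sum_j(\varpi_j-\varpi_j')\nabla^\perp\arg(x-z_j)
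$$
has periods $\varpi'$ and satisfies \eqref{W} with $\e^\beta$ in place of $\e$. Since $\dim Z(\varpi')<\dim Z(\varpi)$, the periods vanish after at most $n$ such steps. The lemma follows with $\beta_1=\beta^{n+1}$.
\end{Proof}

\begin{theorem}\label{t:2d}
Let $D\subset\R^2$ be a Lipschitz domain and let $f$ satisfy \eqref{f}. Then $a\mapsto u_a$ is injective on $\cA$. Moreover, there is $c_1>0$, depending only on $D,\lambda,\Lambda,c_f,\|f\|_{L_\infty}$, such that for each $0<s\le1$,
$$
\|a-b\|_{L_2}\le C\|u_a-u_b\|_{H^1_0}^{c_1s},\qquad a,b\in\cA_s,
$$
where $C$ depends in addition on $s$ and $M$.
\end{theorem}

\begin{Proof}
We may assume $\|E\|_{H^1_0}\le1$. Let $\e,\psi,e$ be as in Lemma \ref{l:stream}, and let $g\in H^1\cap L_\infty$. Since $u\in H^1_0(D)$, we have $\int_D\nabla^\perp(g\psi)\cdot\nabla u=0$. Therefore
\begin{equation}\label{weak}
\Big|\int_D\delta g|\nabla u|^2\Big|=\Big|\int_D(ge-\psi\nabla^\perp g)\cdot\nabla u\Big|
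\le C\e^{\beta_1}\big(\|g\|_{L_\infty}+\|\nabla g\|_{L_2}\big).
\end{equation}
If $E=0$, we let $\e\to0$ and find $\delta|\nabla u|^2=0$. By Lemma \ref{l:nondeg}, $\nabla u\ne0$ a.e., so $a=b$.

Otherwise, take $\e=\|E\|_{H^1_0}$, $t=\e^{\beta_1}$ and $g=\delta_t$ from \eqref{K}. By \eqref{weak} and H\"older's inequality, and since $\gamma\le1/2$,
$$
\int_D\delta^2|\nabla u|^2\le Ct^s+C\|\delta-\delta_t\|_{L_{1/\gamma}}\|\nabla u\|_{L_p}^2\le Ct^{2\gamma s}.
$$
Lemma \ref{l:nondeg}, applied to $\omega=\delta^2/\Lambda^2$, gives the estimate with $c_1=\gamma\beta_1\vartheta$.
\end{Proof}

\section{Measurable coefficients in higher dimensions}\label{s:ci}

Let $d\ge3$. We look for a triple $w=(e,\sigma,\tau)$ of vector fields with $e=\nabla u$ and $\Div\sigma=\Div\tau=-f$, which takes its values in the closed set
$$
\cK:=\{(e,ae,be):e\in\R^d,\ a,b\in[\lambda,\Lambda]\}.
$$
By a \emph{perturbation} on an open set we mean a triple $(\nabla\phi,v,v')$, where $\phi,v,v'$ are smooth and compactly supported in that set, and $\Div v=\Div v'=0$. Perturbations have mean zero.

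Fix $a_0\in(\lambda,\Lambda)$ and open intervals $I\ni a_0$ and $J\ni1$ with $IJ\subset[\lambda,\Lambda]$. Let $\cV$ consist of the pairs $(e_1+e_2,\alpha_1e_1+\alpha_2e_2)$, where $\alpha_1<\alpha_2$ belong to $I$ and
\begin{equation}\label{angle}
(\alpha_1+\alpha_2)\,e_1\cdot e_2>2\sqrt{\alpha_1\alpha_2}\,|e_1||e_2| .
\end{equation}
Let $\cU$ consist of the points
\begin{equation}\label{U}
t(e,\sigma',r'\sigma')+(1-t)(e,\sigma'',r''\sigma''),
\end{equation}
where $0<t<1$, the pairs $(e,\sigma')$ and $(e,\sigma'')$ belong to $\cV$, and $r'\ne r''$ belong to $J$. Both sets are open, because for fixed scalar parameters they are images of open sets under linear isomorphisms. The set $\cV$ contains $(e,\alpha e)$ for $e\ne0$ and $\alpha\in I$. The set $\cU$ contains $(e,\sigma,r\sigma)$ for $(e,\sigma)\in\cV$ and $r\in J$. Since $e_1\cdot e_2>0$ in \eqref{angle}, we also have
\begin{equation}\label{coercive}
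e\cdot\sigma\ge\lambda|e|^2,\qquad|\sigma|,|\tau|\le\Lambda|e|,\qquad(e,\sigma,\tau)\in\cU .
\end{equation}

\begin{lemma}\label{l:wave}
For each $\bar w\in\cU$ and $\eta>0$, there is a perturbation $\omega$ on $(0,1)^d$ such that $\bar w+\omega\in\cU$ everywhere and $\int_{(0,1)^d}\dist(\bar w+\omega,\cK)^2<\eta$.
\end{lemma}

\begin{Proof}
Call a segment $[w',w'']\subset\cU$ \emph{compatible} if $w''-w'=(\mu\xi,v,v')$, where $\mu\in\R$ and $\xi$ is a unit vector orthogonal to $v$ and $v'$. Let $w=w'+t(w''-w')$, $0<t<1$, be a point of such a segment, and let $O$ be a bounded open set. Take a smooth periodic function $H$ whose derivative lies in $[-t,1-t]$ and equals one of the two endpoints outside a small part of the period. Take also a cutoff $0\le\chi\le1$ in $C_c^\infty(O)$ which equals $1$ on most of $O$. With $\zeta:=k^{-1}\chi H(k\xi\cdot x)$, the triple
$$
\omega:=\big(\mu\nabla\zeta,\ (\xi\cdot\nabla\zeta)v-(v\cdot\nabla\zeta)\xi,\ (\xi\cdot\nabla\zeta)v'-(v'\cdot\nabla\zeta)\xi\big)
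$$
is a perturbation on $O$. It equals $\chi H'(k\xi\cdot x)(w''-w')+O(1/k)$, with no error where $\chi=1$. For large $k$, the function $w+\omega$ thus stays in any given neighborhood of the segment, and it equals $w'$ or $w''$ on two open sets which fill $O$ up to an arbitrarily small measure.

The point $\bar w$ lies on the segment \eqref{U}. This segment is compatible, with $\mu=0$ and $\xi$ orthogonal to $\sigma'$ and $\sigma''$. Here we use $d\ge3$. Each of its endpoints has the form $(e,\sigma,r\sigma)$ with $(e,\sigma)\in\cV$, and so lies between the points
$$
t^{-1}(e_1,\alpha_1e_1,r\alpha_1e_1)\quad\hbox{and}\quad(1-t)^{-1}(e_2,\alpha_2e_2,r\alpha_2e_2)
$$
of $\cK\cap\cU$, for any $0<t<1$. This second segment lies in $\cU$, since \eqref{angle} is homogeneous in $e_1$ and in $e_2$. It is compatible if $y=(1-t)/t$ solves $(ye_1-e_2)\cdot(\alpha_1ye_1-\alpha_2e_2)=0$, and by \eqref{angle} this equation has a positive root. We apply the construction above to the first segment on $(0,1)^d$, and then to the second segments on the two open sets which it produces.
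\end{Proof}

\begin{theorem}\label{t:ci}
Let $d\ge3$ and $0<\lambda<\Lambda$. Suppose that $f\in H^{-1}(D)$ belongs to $L_q$, for some $q>d$, on some ball in $D$. Then there are $a\ne b$ in $\cA$ with $u_a=u_b$.
\end{theorem}

\begin{Proof}
The solution $u_0$ for the constant coefficient $a_0$ is $C^1$ on the ball. If its gradient vanishes identically there, we may change $a_0$ on the ball, and we are done. Otherwise, $w_0=(e_0,\sigma_0,\sigma_0):=(\nabla u_0,a_0\nabla u_0,a_0\nabla u_0)$ is continuous and $\cU$-valued on the closure of a smaller ball $B$. Let $X$ be the set of those $w=w_0+\omega$, with $\omega$ a perturbation on $B$, which are $\cU$-valued on $\overline B$. For $w=(e,\sigma,\tau)\in X$ we have $\int_Be\cdot\sigma=\int_Be\cdot\sigma_0$. By \eqref{coercive}, $X$ is bounded in $L_2(B)$.

Each $w\in X$ is a weak limit of elements $w^\eta\in X$ with $\|\dist(w^\eta,\cK)\|_{L_2(B)}\to0$ as $\eta\to0$. Indeed, for $x\in B$, apply Lemma \ref{l:wave} to $w(x)$, and rescale the perturbation to a cube centered at $x$. If the cube is small enough, then by continuity the sum of $w$ and this perturbation lies in $\cU$, and its mean square distance to $\cK$ on the cube is less than $2\eta$. By Vitali's theorem, finitely many disjoint such cubes of diameter less than $\eta$ cover $B$ up to measure $\eta$. Adding their perturbations to $w$ gives $w^\eta$. The difference $w^\eta-w$ is bounded in $L_2$ and has mean zero on each cube, so it tends weakly to zero.

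Choose a small divergence free field $0\ne v\in C_c^\infty(B)^d$ such that $w_1:=w_0+(0,v,-v)\in X$. With norms and inner products taken in $L_2(B)$, we can now select $w_k=(e_k,\sigma_k,\tau_k)\in X$ inductively so that
$$
\|\dist(w_{k+1},\cK)\|\le2^{-k},\qquad
\max_{1\le j\le k}|\langle w_{k+1}-w_k,w_j\rangle|\le2^{-k},\qquad
\langle\sigma_k-\tau_k,v\rangle>\|v\|^2 .
$$
For $l>k$, this gives $\|w_l-w_k\|^2\le\|w_l\|^2-\|w_k\|^2+2^{2-k}$. Hence the bounded sequence $\|w_k\|$ converges, and $(w_k)$ is a Cauchy sequence. Its limit, extended by $w_0$ outside $B$, lies in $\cK$ a.e. It therefore has the form $(\nabla u,a\nabla u,b\nabla u)$ with $u\in H^1_0(D)$ and $a,b\in\cA$. The divergences are unchanged, so $u=u_a=u_b$. Finally, $\langle(a-b)\nabla u,v\rangle\ge\|v\|^2$ shows that $a\ne b$.
\end{Proof}

\section{Sobolev coefficients in higher dimensions}\label{s:ss}

The coefficients of \S\ref{s:ci} come with no smoothness. We now give an explicit construction which shows that Theorem \ref{t:small} is sharp. Let $d\ge3$, $n:=d-1$, $x=(y,z)\in\R^n\times\R$ and $Q:=[-1,1]^d$.

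\subsection{Moving boxes along gradient lines}

If $U$ is smooth, $\partial_zU>0$ and $U-z$ has compact support, then the gradient lines of $U$ are the graphs of the solutions of $dy/dz=\nabla_yU/\partial_zU$. A \emph{box} is a product of nondegenerate closed intervals contained in $(-1,1)^n$.

\begin{lemma}\label{l:move}
Let $(P_j)$ and $(P_j')$, $1\le j\le m$, be two families, each made of pairwise disjoint boxes, and let $z'<z''$. There is a smooth $U$, with $\partial_zU>0$ and $U-z$ compactly supported in $(-1,1)^n\times(z',z'')$, whose gradient lines carry $P_j$ at height $z'$ onto $P'_j$ at height $z''$ by an affine map with positive diagonal linear part.
\end{lemma}

\begin{Proof}
Consider first an elementary move, in which one side of one box is changed, say in the variable $y_1$, and the convex hull of its two positions meets no other box. Let $\phi_z$ be a smooth family of convex combinations of the identity and the required affine map of $y_1$, equal to the former near and below $z'$, and to the latter near and above $z''$. Put $V(y_1,z):=(\partial_z\phi_z)(\phi_z^{-1}(y_1))$, and solve
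$$
\partial_{y_1}W=V\partial_zW,\qquad W(0,z)=z,
$$
along the characteristics $dz/dy_1=-V$. These are global, because $V=0$ for $z$ outside a compact subinterval of $(z',z'')$. We obtain a smooth $W$ with $\partial_zW>0$, and $W=z$ outside that subinterval. Its gradient lines are the curves $z\mapsto\phi_z(y_1)$. Now take $U:=z+\chi(y)(W-z)$, where $\chi\in C_c^\infty((-1,1)^n)$ satisfies $0\le\chi\le1$, equals $1$ near the convex hull and vanishes near the other boxes.

In general, choose $2m$ distinct points, one in the interior of each $P_j$ and each $P_j'$. Shrink each $P_j$ to a tiny cube about its point. Move these cubes one at a time to the points of the $P_j'$, along polygonal paths parallel to the axes which avoid the other chosen points. This is possible since $n\ge2$. Then expand the cubes. This is a finite sequence of elementary moves, which we perform in consecutive subintervals of $(z',z'')$.
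\end{Proof}

\subsection{A self-similar cell}

Let $B$ be the centered cubic B-spline. It is $C^2$, is supported in $[-2,2]$, and for each integer $m\ge2$ satisfies the refinement equation
$$
B(t)=\sum_{|i|\le2(m-1)}\gamma_{m,i}B(mt-i),\qquad0\le\gamma_{m,i}\le1 .
$$
Put $\Phi(y):=\prod_{i=1}^nB(8y_i)$ and $\Phi_0(y,z):=\Phi(y)\chi(z)$, where $\chi$ is now a smooth function equal to $0$ for $z\le-1/2$ and to $1$ for $z\ge1/2$. We construct cells in which the profile $\partial_1\Phi(y)$ is created, or absorbed, with a defect confined to a very small set.

\begin{proposition}\label{p:cell}
Let $1/2<t<1$. For arbitrarily small $\ell>0$, and with $G:=\ell^{1-2t}/2$, there are compact sets $Q=\Omega_0\supset\Omega_1\supset\cdots$, smooth functions $U_k,A_k,\Theta_k$, and $C^1$ functions $\psi_k^\pm,R_k$ on $\R^d$, with the following properties. Here $\sigma_k:=A_k\nabla U_k$, the constant $C_d$ depends only on $d$, and $C$ is independent of $k$.
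\begin{itemize}
\item[\rm(i)] $U_0=\Theta_0=z$, $A_0=1$, $\psi_0^-=\partial_1\Phi_0$ and $\psi_0^+=\partial_1\Phi-\partial_1\Phi_0$. In passing from $k$ to $k+1$, these five functions change only on a compact subset of the interior of $\Omega_k$. Moreover $|\Omega_k|\le2^d(C_d\ell^{2t})^k$.
\item[\rm(ii)] The functions $A_k$ and $\sigma_k\cdot\nabla\Theta_k$ take their values in $[C^{-1},C]$, and
$$
|\psi_k^\pm|+|\nabla\Theta_k|\le C,\qquad|\nabla A_k|+|\nabla\psi_k^\pm|\le C\ell^{-k},\qquad|\nabla U_k|+|R_k|\le CG^k .
$$
\item[\rm(iii)] $\Div\sigma_k=0$ and $\Div(\psi_k^\pm\sigma_k)=\mp\partial_1R_k$, and $R_k$ is supported in the interior of $\Omega_k$.
\end{itemize}
\end{proposition}

\begin{Proof}
{\bf Step 1: parameters.} Let $q$ be a large integer, define $\ell$ by $q^{d-2}=\ell^{2t-d}$, and let $\Gamma:={\rm diag}(1/2,1/q,\dots,1/q)$ act on $\R^n$. Then $\det\Gamma=G\ell^n$. We apply the refinement equation with $m=2$ in $y_1$ and with $m=q$ in the other variables, and split each term into four equal parts. This gives
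\begin{equation}\label{refine}
\Phi(y)=\sum_{j=1}^Nc_j\Phi(\Gamma^{-1}(y-y^j)),\qquad0\le c_j\le1/4,\qquad N\le C_d\ell^{2t-d}.
\end{equation}
Each $y^j$ has the form $\Gamma i/8$ with $i\in\mathbb Z^n$, and the box $P_j:=y^j+\Gamma[-1,1]^n$ lies in $[-3/4,3/4]^n$. Sorting $i$ modulo $17$ and separating the four copies, we divide the indices into $L:=4\cdot17^n$ classes, each made of pairwise disjoint boxes. As $q\to\infty$, we have $G\to\infty$, $G\ell\to0$ and $N\ell^n\to0$. We may therefore assume that $G\ge1$, that $G\ell<1/(2L)$, and that $(-1,1)^n$ contains $N$ pairwise disjoint closed cubes $P_j'$ of side $2\ell$.

{\bf Step 2: the first generation.} Divide $-1\le z\le1$ into $L$ equal layers, one for each class. Consider a layer with midpoint $\bar z$. On $[\bar z-1/L,\bar z-1/(2L)]$, let $U_1$ be given by Lemma \ref{l:move} for the boxes $P_j,P_j'$ of the class. For $|z-\bar z|\le1/(2L)$, let $U_1:=z+\zeta(y)g(z-\bar z)$. Here $0\le\zeta\le1$ is a cutoff in $(-1,1)^n$ equal to $1$ near all $P_j'$. The function $g$ is smooth, odd and compactly supported in $|z|<1/(2L)$, with $g'>-1$ and $g(z)=(G-1)z$ for $|z|\le\ell$. On the rest of the layer, we define $U_1$ by making $U_1-\bar z$ odd in $z-\bar z$. By this symmetry, each gradient line leaves the layer at the same $y$ at which it entered. Outside $Q$, we set $U_1=z$.

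Let $Y_1(x)$ be the value of $y$ at height $-1$ on the gradient line through $x$. Then $F_1:=(Y_1,U_1)$ is a smooth diffeomorphism of $\R^d$, equal to the identity outside a compact subset of the interior of $Q$. The gradients of the components of $Y_1$ are orthogonal to $\nabla U_1$.

Let $z_j$ be the midpoint of the layer of $j$. Let $S_j$ and $T_j$ be the affine maps, with linear parts $\ell\,{\rm Id}$ and ${\rm diag}(\Gamma,G\ell)$, such that
$$
S_jQ=P_j'\times[z_j-\ell,z_j+\ell],\qquad T_jQ=P_j\times[z_j-G\ell,z_j+G\ell].
$$
Each of the families $(S_jQ)$ and $(T_jQ)$ is pairwise disjoint and lies in the interior of $Q$. By construction, $F_1=T_jS_j^{-1}$ on $S_jQ$, where $\det DF_1=G^2=|\nabla U_1|^2$. We also choose a smooth function $\Theta_1$, equal to $z$ outside a compact subset of the interior of $Q$, with
$$
\nabla U_1\cdot\nabla\Theta_1>0,\qquad\Theta_1=z_j+(z-z_j)/G\quad\hbox{on }S_jQ .
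$$
To obtain it, let $\varrho$ be smooth with $\varrho'>0$, equal to $z$ outside a compact subset of $(-1,1)$, and equal to $z_j+(z-z_j)/G$ for $|z-z_j|\le\ell$. Set $\Theta_1:=z+\tilde\zeta(Y_1)(\varrho(z)-z)$, where $0\le\tilde\zeta\le1$ is a cutoff in $(-1,1)^n$ equal to $1$ on $[-3/4,3/4]^n$. Since $Y_1$ is constant on each gradient line, $\Theta_1$ has a positive derivative along it.

{\bf Step 3: iteration.} For a word $J=(j_1,\dots,j_k)$ of length $|J|=k$, let $S_J:=S_{j_1}\cdots S_{j_k}$, and define $T_J$ and $c_J$ likewise. Put $\Omega_k:=\bigcup_{|J|=k}S_JQ$, which has measure $2^d(N\ell^d)^k$. Starting from $F_0={\rm Id}$ and $\Theta_0=z$, we define
$$
F_{k+1}:=T_JF_1S_J^{-1},\qquad\Theta_{k+1}:=\Theta_k+(\ell/G)^k(\Theta_1-z)\circ S_J^{-1}\qquad\hbox{on }S_JQ,\quad|J|=k,
$$
and make no change outside $\Omega_k$. By induction, $F_k=T_JS_J^{-1}$ and $\nabla\Theta_k=G^{-k}e_d$ on $S_JQ$. It follows that each $F_k=:(Y_k,U_k)$ is a smooth diffeomorphism. Since $S_J$ is a homothety and $T_J$ is diagonal, the gradients of the components of $Y_k$ remain orthogonal to $\nabla U_k$.

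Set $A_k:=\det DF_k/|\nabla U_k|^2$. Then $DF_k\,\sigma_k=(\det DF_k)e_d$, so that $\sigma_k$ is the last row of the cofactor matrix of $DF_k$. By the Piola identity, $\Div\sigma_k=0$, and hence
\begin{equation}\label{piola}
\Div\big((h\circ F_k)\sigma_k\big)=\big((\partial_zh)\circ F_k\big)\det DF_k,\qquad h\in C^1(\R^d).
\end{equation}
On $S_JQ$, with $|J|=k$, we have
$$
A_{k+1}=A_1\circ S_J^{-1},\qquad\nabla U_{k+1}=G^k(\nabla U_1)\circ S_J^{-1},\qquad\nabla\Theta_{k+1}=G^{-k}(\nabla\Theta_1)\circ S_J^{-1}.
$$
This proves all the assertions about $U_k$, $A_k$ and $\Theta_k$.

{\bf Step 4: the profiles.} Define
$$
\Phi_k:=\sum_{|J|=k}c_J\,\Phi_0\circ T_J^{-1},\qquad\psi_k^-:=(\partial_1\Phi_k)\circ F_k,\qquad\psi_k^+:=(\partial_1\Phi)\circ Y_k-\psi_k^- .
$$
By \eqref{refine}, $\Xi:=\Phi_1-\Phi_0$ is supported in the interior of $Q$. We have
$$
\partial_1\Phi_{k+1}-\partial_1\Phi_k=\sum_{|J|=k}2^kc_J(\partial_1\Xi)\circ T_J^{-1},\qquad2^kc_J\le2^{-k},
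$$
which completes the proof of (i). If $J_i$ denotes the initial subword of length $i$ of a word $J$ of length $k$, then on $Q$
$$
(\partial_1\Phi_{k+1})\circ T_J=(\partial_1\Phi_0)\circ T_J+\sum_{i=0}^k2^ic_{J_i}(\partial_1\Xi)\circ T_{J_i}^{-1}T_J .
$$
All the affine maps on the right are $1$-Lipschitz, so this function is bounded in $C^1(Q)$, uniformly in $k$ and $J$. Its composition with $F_1$ is $\psi^-_{k+1}\circ S_J$. The function $(\partial_1\Phi)\circ Y_{k+1}\circ S_J$ is bounded in $C^1(Q)$ for the same reason. This gives the bounds for $\psi_k^\pm$ in (ii).

Finally, $\partial_z\Phi_k$ is supported in $F_k(\Omega_k)$, and $F_k=T_JS_J^{-1}$ has Jacobian $G^{2k}$ on $S_JQ$. Thus \eqref{piola} gives (iii) with
$$
R_k:=G^k\sum_{|J|=k}2^kc_J(\partial_z\Phi_0)\circ S_J^{-1}.
$$
The terms have disjoint supports, so $|R_k|\le CG^k$.
\end{Proof}

\subsection{Sharpness of Theorem \ref{t:small}}

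\begin{theorem}\label{t:sharp}
Let $D$ be the unit ball of $\R^d$, $d\ge3$. Let $0<s<1$ and $2\le p<\infty$, and define $\theta,\kappa$ by \eqref{kappa}.
\begin{itemize}
\item[\rm(i)] If $\kappa<0$, there are $\lambda,\Lambda,M$, a right side satisfying \eqref{f}, and $a\ne b$ in $\cA_s$, such that $u_a=u_b$ and $\nabla u_a\in L_p(D)$.
\item[\rm(ii)] If $\kappa\ge0$ and $\alpha>\kappa/(2s\theta)$, there are $\lambda,\Lambda,M$, a right side satisfying \eqref{f}, and $a,b_1,b_2,\ldots\in\cA_s$, such that $\nabla u_a\in L_p(D)$ and
$$
\|u_a-u_{b_k}\|_{H^1_0}^\alpha\big/\|a-b_k\|_{L_2}\to0 .
$$
\end{itemize}
\end{theorem}

\begin{Proof}
We begin with a smooth background. Let $x_0:=e_d/2$, let $\zeta\in C_c^\infty(\R^d)$ equal $1$ near $0$, and put
$$
u_0(x):=\frac1{2d}\Big(1-|x|^2+\zeta\big((x-x_0)/\rho\big)|x-x_0|^2\Big),\qquad a_0:=\exp(-Ku_0).
$$
For small $\rho$, we have $u_0\in H_0^1(D)$, and its only critical point is the origin, near which $\Delta u_0=-1$. For large $K$, the function $-\Div(a_0\nabla u_0)=a_0(K|\nabla u_0|^2-\Delta u_0)$ is thus positive on $\overline D$. On some cube $x_0+2hQ$, we have $u_0=(5/4-z)/(2d)$.

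Fix $t$ and $\ell$ as in Proposition \ref{p:cell}. We insert a \emph{tube of order $k$ and width $r\le h/2$} as follows. Choose $\bar y\in[-h,h]^n$ and let $x^\pm:=(\bar y,\frac12\pm h)$. On the two cubes $x^\pm+rQ$, in the variable $\xi=(x-x^\pm)/r$, set
$$
u:=u_0(x^\pm)-\frac r{2d}U_k(\xi),\qquad a:=a_0(x^\pm)A_k(\xi)\exp\Big(\frac{Kr}{2d}\Theta_k(\xi)\Big),\qquad\delta:=A_k(\xi)\psi_k^\pm(\xi).
$$
Elsewhere we keep $u=u_0$ and $a=a_0$. We let $\delta:=(\partial_1\Phi)((y-\bar y)/r)$ on the cylinder between the two cubes, and $\delta:=0$ on the rest of $D$. By Proposition \ref{p:cell}, $u$ and $a$ are smooth and $\delta$ is $C^1$. On the cubes,
$$
f:=-\Div(a\nabla u)=\frac{K}{4d^2}\,\frac{a}{A_k(\xi)}\,(\sigma_k\cdot\nabla\Theta_k)(\xi).
$$
Hence $a$ and $f$ lie between positive constants and $\delta$ is bounded, uniformly in $k$ and $r$. Moreover,
\begin{equation}\label{tube1}
\|\delta\|_{L_2}^2\ge cr^{d-1},\qquad\|\Div(\delta\nabla u)\|_{H^{-1}}^2\le Cr^d|\Omega_k|G^{2k}\le Cr^d(C_d\ell^{2-2t})^k .
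\end{equation}
We estimate $H^s$ norms by $\|g\|_{H^s}\le C\|g\|_{L_2}^{1-s}\|g\|_{H^1}^s$. For order $0$ we have $a=a_0$, $u=u_0$ and $\|\delta\|_{H^s}^2\le Cr^{d-1-2s}\le C$. If $a',\delta',u'$ are the increments of $a,\delta,u$ when the order is raised from $k$ to $k+1$, then parts (i) and (ii) of the proposition give
\begin{equation}\label{tube2}
\|a'\|_{H^s}^2+\|\delta'\|_{H^s}^2\le Cr^{d-2s}(C_d\ell^{2t-2s})^k,\qquad
\|\nabla u'\|_{L_p}^p\le Cr^d(C_d\ell^{2t-p(2t-1)})^k .
\end{equation}

To prove (i), note that $\kappa<0$ means $p(2s-1)<2s$. We can therefore choose $t$ with $\max\{s,1/2\}<t<1$ and $p(2t-1)<2t$. For small $\ell$, the three geometric ratios in \eqref{tube1} and \eqref{tube2} are less than $1$. We use a single tube of fixed width and let its order tend to infinity. Then $a$ and $\delta$ converge boundedly in $H^s$, $u$ converges in $W^{1,p}$, and $f$ converges boundedly a.e. The limits satisfy $-\Div(a\nabla u)=f$, $\Div(\delta\nabla u)=0$ and $\delta\ne0$. We take $b:=a-c\delta$ with a small $c>0$.

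To prove (ii), define $\omega_0\ge0$ and $t>1/2$ by
$$
(d-1)\omega_0=\kappa(1+\omega_0),\qquad2t-1=2s(1+\omega_0)/p .
$$
Since $\kappa+1+2s/p=2s$, we have $\omega_0d+2t=2s(1+\omega_0)=p(2t-1)$. In particular $t\le s<1$, and $\omega_0d+2-2t=2s\theta(1+\omega_0)$. Every $\omega$ slightly larger than $\omega_0$ therefore satisfies
\begin{equation}\label{omega}
\omega(d-2s)+2t-2s>0,\qquad\omega d+2t-p(2t-1)>0,\qquad\alpha(\omega d+2-2t)>\omega(d-1).
\end{equation}
Fix such an $\omega$, and then a small $\ell$. For each $k\ge1$, we insert a tube of order $k$ and width $r_k:=r_0\ell^{\omega k}$, where $r_0$ is so small that the tubes can be placed disjointly. Let $\delta_k$ be the function $\delta$ of the $k$-th tube. By \eqref{tube2} and the first two inequalities in \eqref{omega}, the changes which the tubes make to $a$ in $H^s$, and to $u$ in $W^{1,p}$, are summable in $k$, and the $\delta_k$ are bounded in $H^s$. In the limit we obtain a right side satisfying \eqref{f} and a coefficient $a$ with $u_a=u\in W^{1,p}(D)$. For small $c>0$, the functions $a$ and $b_k:=a-c\delta_k$ lie in one class $\cA_s$. By \eqref{forward} and \eqref{tube1},
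$$
\frac{\|u_a-u_{b_k}\|_{H^1_0}^{2\alpha}}{\|a-b_k\|_{L_2}^2}\le C\Big(C_d^\alpha\,\ell^{\alpha(\omega d+2-2t)-\omega(d-1)}\Big)^k .
$$
For small $\ell$, this tends to zero by the last inequality in \eqref{omega}.
\end{Proof}

\end{document}
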